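# A short proof of the existence of semiclassical states for Klein–Gordon–Maxwell–Proca systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clapp, Ghimenti and Micheletti constructed spike solutions of a Klein–Gordon–Maxwell–Proca system on closed manifolds of dimension 2 and 3, near any $C^1$-stable critical set of an explicit function. We give a short, self-contained proof that works in every dimension. We pin the spike with a quadratic penalty, solve the pinned system in the sup norm, and obtain the gradient of its energy from one Pohozaev identity. No rate of convergence is needed. We also correct the explicit function, in which the potential $a$ must be replaced by $a-\omega^2b$, and prove that this correction is necessary.

## 1. Introduction

Let $(M,g)$ be a smooth closed Riemannian manifold of dimension $n\ge2$. Let $2<p<\frac{2n}{n-2}$, where any $p>2$ is allowed if $n=2$. Let $q>0$ and $\omega\in\mathbb R$, and let $a,b,c\in C^1(M)$ be positive functions with
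$$d:=a-\omega^2b>0 .$$
We consider the system
$$
\begin{cases}
-\varepsilon^2\operatorname{div}(c\nabla u)+au=bu^{p-1}+\omega^2b(qv-1)^2u,\\
-\operatorname{div}(c\nabla v)+b(1+q^2u^2)v=qbu^2,\\
u,v>0\quad\text{on }M,
\end{cases}\tag{1}
$$
and the function
$$\Gamma=c^{\frac n2}\,d^{\frac p{p-2}-\frac n2}\,b^{-\frac2{p-2}} .$$

A set $K$ of critical points of $\Gamma$ is *$C^1$-stable* if for every $\mu>0$ there is $\delta>0$ with the following property: every $h\in C^1(M)$ with $|h-\Gamma|+|\nabla h-\nabla\Gamma|\le\delta$ on $\{\operatorname{dist}(\cdot,K)\le\mu\}$ has a critical point in that set. The condition depends only on $\overline K$, so we take $K$ closed.

Let $U\in H^1(\mathbb R^n)$ be the positive radial solution of $-\Delta U+U=U^{p-1}$. For $\xi\in M$, the function
$$V_\xi(z)=\Big(\frac{d(\xi)}{b(\xi)}\Big)^{\frac1{p-2}}U\Big(\sqrt{\tfrac{d(\xi)}{c(\xi)}}\,z\Big)$$
solves $-c(\xi)\Delta V+d(\xi)V=b(\xi)V^{p-1}$. Fix $r>0$ smaller than the injectivity radius. Fix a smooth radial cutoff $0\le\chi\le1$, supported in $\{|y|<r\}$ and equal to $1$ near $0$. Define
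$$W_{\varepsilon,\xi}(\exp_\xi y)=\chi(y)V_\xi(y/\varepsilon)\quad(|y|<r),\qquad W_{\varepsilon,\xi}=0\ \text{ elsewhere}.$$
Throughout, $\|\cdot\|$ denotes the sup norm on $M$ or the corresponding operator norm.

**Theorem.** *Let $K$ be a $C^1$-stable critical set of $\Gamma$. For every small $\varepsilon>0$ there are a solution $(u_\varepsilon,v_\varepsilon)$ of (1) and a point $\xi_\varepsilon\in M$ such that, as $\varepsilon\to0$,*
$$\operatorname{dist}(\xi_\varepsilon,K)\to0,\qquad \|u_\varepsilon-W_{\varepsilon,\xi_\varepsilon}\|+\|v_\varepsilon\|\to0. \tag{2}$$

The solutions lie in $W^{2,s}(M)$ for all $s<\infty$. Every sequence $\varepsilon\to0$ has a subsequence along which $\xi_\varepsilon\to\xi_0\in K$, so that $u_\varepsilon$ concentrates at $\xi_0$. If $K$ is a point, no subsequence is needed.

### Previous work

For $n=2,3$ this is the main theorem of Clapp, Ghimenti and Micheletti [1, Theorem 1.3], subject to two remarks on its wording in the arXiv version.

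* That statement has $a$ in place of $d$ in $\Gamma$. The energy in [1] contains $d$, but the limit equation is written with $a$. The two versions agree when $\omega=0$. For $\omega\ne0$ the version with $a$ is false in general (Example A).
* That statement says that $u_\varepsilon$ concentrates at a point of $K$. Its proof yields $\operatorname{dist}(\xi_\varepsilon,K)\to0$, as in (2). Convergence of the whole family $\xi_\varepsilon$ cannot be achieved in general (Example B).

The only earlier proof I know is the one in [1]. It is a Lyapunov–Schmidt reduction in the tradition of Floer–Weinstein [5] and Micheletti–Pistoia [6]. It eliminates $v$ through a nonlocal map $\Psi(u)$ and solves a projected equation with an $O(\varepsilon)$ remainder. It then differentiates the reduced energy term by term, which requires quantitative estimates on $\Psi$ and $\Psi'$. It imports four lemmas from [2], two from [3], and the estimates for $n=3$ from [4].

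### What is new

We add to the energy a penalty $\frac12|\beta_\xi(u)|^2$, where $\beta_\xi(u)$ is a local first moment of $u$ about $\xi$. The penalty removes the translation kernel, so no projections are needed. It is also the only term that depends on $\xi$, so we never estimate $\xi$-derivatives of the approximate solution or of the remainder. Moving the penalty is asymptotically equivalent to moving the solution, and a Pohozaev identity computes the effect of the latter.

Consequently, convergence without a rate suffices, and we can solve for $(u,v)$ together in the sup norm. The map $\Psi$ disappears, and with it the restriction $n\le3$. The proof occupies Sections 2–4. It uses only linear elliptic theory and classical properties of $U$, both of which also underlie [1]. Section 5 justifies the two remarks above and is not needed for the Theorem.

The individual devices have precedents. Removing a kernel by a finite-rank term goes back to E. Schmidt and is used, for example, in [7]. Linear estimates in sup-type norms by blow-up appear in [8]. Pohozaev identities are used to locate spikes in [9] and to construct solutions in [10]. The two-variable energy is that of Benci and Fortunato [11], and the exponential weight in Lemma 3 is Agmon's device.

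## 2. Setup

Put
$$A=-\varepsilon^2\operatorname{div}(c\nabla\,\cdot)+d,\qquad B=-\operatorname{div}(c\nabla\,\cdot)+b,$$
$$f(t)=t_+^{p-1},\qquad m(t)=\omega^2qt(2-qt).$$
For positive $u,v$, system (1) reads
$$Au=bf(u)-b\,m(v)u,\qquad Bv=qb(1-qv)u^2. \tag{3}$$

Fix $s>n$. We use two classical facts.

**(G) The ground state** ([12], [13], [14, Lemma 2.1]). The function $U$ is radially decreasing, and it decays exponentially together with its first and second derivatives. The kernel of $-\Delta+1-f'(U)$ in $H^2(\mathbb R^n)$ is spanned by $\partial_1U,\dots,\partial_nU$.

**(E) Linear theory** [15, Chapters 8–9]. For continuous $k>0$, the operator $-\varepsilon^2\operatorname{div}(c\nabla\,\cdot)+k$ is an isomorphism $W^{2,s}(M)\to L^s(M)$. Its inverse maps nonzero nonnegative functions to positive functions. The embedding $W^{2,s}\subset C^1$ is compact. In particular,
$$\|\phi\|\le\|A\phi\|/\min d,\qquad \|B^{-1}\phi\|\le C\|\phi\|_{L^s}. \tag{4}$$

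**Convention on limits.** Constants $C$ do not depend on $\varepsilon$ or $\xi$. Since $M$ is compact, we prove statements that are uniform in $\xi$ by arguing along sequences $\varepsilon\to0$, $\xi\to\xi_0$, whose index we omit. We identify $T_\xi M$ with $\mathbb R^n$ by a smooth orthonormal frame $(e_i)$ near $\xi_0$, and write
$$W=W_{\varepsilon,\xi},\qquad V=V_{\xi_0},\qquad \tilde u(z)=u(\exp_\xi\varepsilon z)\quad(|z|<r/\varepsilon).$$

In the variable $z$, the coefficients of $A$ are uniformly bounded and converge locally uniformly to those of $A_0=-c(\xi_0)\Delta+d(\xi_0)$. Interior $W^{2,s}$ estimates [15, Theorem 9.11] therefore give:

**(C)** *If $\|u\|+\|Au\|\le C$, then a subsequence of $\tilde u$ converges in $C^1_{\rm loc}(\mathbb R^n)$ and weakly in $W^{2,s}_{\rm loc}(\mathbb R^n)$.*

Moreover, $\tilde W\to V$ in $C^2_{\rm loc}$, and $\tilde W$ and its first two derivatives decay exponentially, uniformly in $\varepsilon$ and $\xi$. Since $A_0V=b(\xi_0)f(V)$, it follows that
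$$\|AW-bf(W)\|\to0,\qquad \|W\|_{L^s}\to0. \tag{5}$$

**The penalty.** For $\varepsilon\le1$ define
$$\beta_0(\psi)=\int_{\mathbb R^n}\psi(z)\chi(z)\,z\,dz\in\mathbb R^n,\qquad \beta_\xi(u)=\beta_0(\tilde u).$$
By radial symmetry,
$$\beta_\xi(W)=0,\qquad \beta_0(\partial_iV)=-\kappa e_i,\quad\text{where }\ \kappa=-\frac1n\int_{\mathbb R^n}\chi\,z\cdot\nabla V>0. \tag{6}$$
Let $Z(\exp_\xi\varepsilon z)=\chi(z)z/\sqrt{\det g_{ij}(\varepsilon z)}$ in normal coordinates at $\xi$, extended by zero, and set $Pu=Z\cdot\beta_\xi(u)$. Then
$$\varepsilon^{-n}\int_M(Pu)\,\phi=\beta_\xi(u)\cdot\beta_\xi(\phi).$$
Both $P$ and $|\beta_\xi(\cdot)|^2$ are independent of the frame and smooth in $\xi$. The *pinned system* is
$$Au+Pu=bf(u)-b\,m(v)u,\qquad Bv=qb(1-qv)u^2. \tag{7}$$
We solve (7) for every $\xi$, and then choose $\xi$ so that $\beta_\xi(u)=0$.

## 3. The pinned system

**Lemma 1.** *For small $\varepsilon$ and all $\xi$, the operator $L=A+P-bf'(W)$ is an isomorphism $W^{2,s}\to L^s$, and $\|\phi\|\le C\|L\phi\|$.*

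*Proof.* Since $L-A$ is compact, by the Fredholm alternative it suffices to prove the estimate. If it fails, there is a sequence with $\|\phi\|=1$ and $\|L\phi\|\to0$. By (C) we may assume that $\tilde\phi\to\psi$ locally uniformly, where $\psi$ is bounded and
$$A_0\psi-b(\xi_0)f'(V)\psi+\chi\,z\cdot\beta_0(\psi)=0 .$$
Thus $A_0\psi\in L^2$, and the Fourier transform gives $\psi\in H^2$.

Test this equation with $\partial_iV$, which lies in the kernel of $A_0-b(\xi_0)f'(V)$. By (6) we get $\beta_0(\psi)=0$. Then (G) gives $\psi=\tau\cdot\nabla V$ for some $\tau\in\mathbb R^n$, and $0=\beta_0(\psi)=-\kappa\tau$. So $\psi=0$.

It follows that $\|P\phi\|\to0$ and, by the uniform decay of $\tilde W$, that $\|f'(W)\phi\|\to0$. Hence $\|A\phi\|\to0$, which contradicts (4). ∎

**Lemma 2.** *For small $\varepsilon$ there is a $C^1$ map $M\ni\xi\mapsto(u_\xi,v_\xi)\in(W^{2,s})^2$ of solutions of (7). It satisfies $\|u_\xi-W\|+\|v_\xi\|\to0$ as $\varepsilon\to0$, uniformly in $\xi$.*

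*Proof.* Solutions of (7) are the fixed points of the $C^1$ map $T=(T_1,T_2)$ on $C(M)^2$ given by
$$T_1(u,v)=L^{-1}\big[b\big(f(u)-f'(W)u-m(v)u\big)\big],\qquad T_2(u,v)=B^{-1}\big[qb(1-qv)u^2\big].$$
If $\|u-W\|\le\delta$ and $\|v\|\le\delta$ with $\delta\le1$, then Lemma 1, (4) and (5) give
$$\|\partial_uT_1\|\le C\big(\|f'(u)-f'(W)\|+\delta\big),\qquad \|\partial_vT_1\|\le C_1,$$
$$\|\partial_uT_2\|+\|\partial_vT_2\|\le C\|u\|_{L^s}\le C\delta+o(1).$$
Give $C(M)^2$ the norm $\|u\|+\Lambda\|v\|$ with $\Lambda=1+4C_1$. The norm of $T'$ is then at most
$$\max\big\{\|\partial_uT_1\|+\Lambda\|\partial_uT_2\|,\ \tfrac14+\|\partial_vT_2\|\big\}.$$
Since $f'$ is uniformly continuous on bounded sets, we can fix $\delta$ so that this is at most $\frac12$ on the closed $\delta$-ball about $(W,0)$, for all small $\varepsilon$. Also, since $PW=0$,
$$T(W,0)-(W,0)=\big(L^{-1}[bf(W)-AW],\ B^{-1}[qbW^2]\big)\to0$$
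by (5). So $T$ has a unique fixed point in the ball, and its distance from $(W,0)$ is $o(1)$.

For fixed $\varepsilon$, system (7) is the zero set of a $C^1$ map $M\times(W^{2,s})^2\to(L^s)^2$, in which only $P$ depends on $\xi$. At our solution, its derivative in $(u,v)$ is a compact perturbation of $\operatorname{diag}(A,B)$. This derivative is injective, because any element of its kernel is fixed by $T'$. Hence it is invertible. The implicit function theorem gives a local $C^1$ branch of solutions, which coincides with ours by uniqueness in the ball. ∎

**Lemma 3.** *Along a sequence $\varepsilon\to0$, $\xi\to\xi_0$, let $(u,v)$ solve (7) or (3), with $\|u-W\|+\|v\|\to0$. Then $\tilde u\to V$ in $C^1_{\rm loc}$, and for some $\gamma>0$,*
$$\varepsilon^{-n}\int_M e^{\gamma\operatorname{dist}(\cdot,\xi)/\varepsilon}\big(\varepsilon^2|\nabla u|^2+u^2\big)\le C,\qquad \varepsilon^{-n}\int_M\big(|\nabla v|^2+v^2\big)\to0. \tag{8}$$
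*Consequently $\varepsilon^{2-n}|\nabla u|^2$, $\varepsilon^{-n}u^2$ and $\varepsilon^{-n}u_+^p$ converge weakly as measures to point masses at $\xi_0$, of sizes $\int|\nabla V|^2$, $\int V^2$ and $\int V^p$.*

*Proof.* The first claim follows from (C). Fix $\rho\ge r$ so large that, for small $\varepsilon$, we have $|Au|\le\frac12d|u|$ outside the ball $B_g(\xi,\rho\varepsilon)$. This is possible because $Pu=0$ there, while $u$ and $v$ are small there.

Let $w=e^{\gamma\operatorname{dist}(\cdot,\xi)/\varepsilon}$. This function is Lipschitz, with $\varepsilon|\nabla w|\le\gamma w$. Integrating $wu\,Au$ by parts gives
$$\int w\big(\varepsilon^2c|\nabla u|^2+du^2\big)\le C\varepsilon^n+\frac12\int w\,d\,u^2+\frac\gamma2\int wc\big(\varepsilon^2|\nabla u|^2+u^2\big).$$
For small $\gamma$ the last two terms are absorbed by the left side. This proves the first bound in (8).

Testing the second equation with $v$ gives
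$$\int\big(c|\nabla v|^2+bv^2\big)\le C\|v\|\int u^2=o(\varepsilon^n).$$
The last claim follows from the local convergence of $\tilde u$, since (8) controls the tails. ∎

## 4. Proof of the Theorem

On $(W^{1,s})^2$ consider the $C^1$ functional $E(u,v)=\varepsilon^{-n}\int_M\ell$, where $\ell=c\,\ell_1+d\,\ell_2+b\,\ell_3$ and
$$\ell_1=\frac{\varepsilon^2|\nabla u|^2-\omega^2|\nabla v|^2}2,\qquad \ell_2=\frac{u^2}2,\qquad \ell_3=-\frac{u_+^p}p+\frac{m(v)u^2-\omega^2v^2}2 .$$
For $u,v\in W^{2,s}$,
$$E'(u,v)[\phi,\psi]=\varepsilon^{-n}\int_M\Big[\big(Au-bf(u)+b\,m(v)u\big)\phi-\omega^2\big(Bv-qb(1-qv)u^2\big)\psi\Big].$$
Thus a solution of (7) is a critical point of $E+\frac12|\beta_\xi|^2$:
$$E'(u,v)[\phi,\psi]=-\beta_\xi(u)\cdot\beta_\xi(\phi). \tag{9}$$

For any $u,v\in W^{2,s}$ and any smooth vector field $X$, we have the Pohozaev identity
$$
\begin{aligned}
-E'(u,v)[Xu,Xv]=\varepsilon^{-n}\int_M\Big[&(Xc)\ell_1+(Xd)\ell_2+(Xb)\ell_3+\ell\operatorname{div}X\\
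&-c\varepsilon^2\langle\nabla_{\nabla u}X,\nabla u\rangle+c\,\omega^2\langle\nabla_{\nabla v}X,\nabla v\rangle\Big].
\end{aligned}\tag{10}
$$
To obtain it, note that $\ell\in W^{1,s}$ and expand $\int_M\operatorname{div}(\ell X)=0$. Use $\frac12X|\nabla u|^2=\langle\nabla u,\nabla(Xu)\rangle-\langle\nabla_{\nabla u}X,\nabla u\rangle$ and the same formula for $v$.

We also need the energy with frozen coefficients,
$$J_\xi(\psi)=\int_{\mathbb R^n}\Big(\frac{c(\xi)}2|\nabla\psi|^2+\frac{d(\xi)}2\psi^2-\frac{b(\xi)}p\psi_+^p\Big).$$
Since $J_\xi'(V_\xi)=0$, scaling gives
$$J_\xi(V_\xi)=\Big(\frac12-\frac1p\Big)b(\xi)\int V_\xi^p=C_0\Gamma(\xi),\qquad C_0=\Big(\frac12-\frac1p\Big)\int U^p .$$
Differentiate at $\xi_0$ and use $J'_{\xi_0}(V)=0$ again. This gives, at the point $\xi_0$,
$$C_0\,X\Gamma=\frac{Xc}2\int|\nabla V|^2+\frac{Xd}2\int V^2-\frac{Xb}p\int V^p . \tag{11}$$

**Lemma 4.** *Let $h_\varepsilon(\xi)=E(u_\xi,v_\xi)+\frac12|\beta_\xi(u_\xi)|^2$. Then $h_\varepsilon\to C_0\Gamma$ in $C^1(M)$. For small $\varepsilon$, every critical point $\xi$ of $h_\varepsilon$ satisfies $\beta_\xi(u_\xi)=0$.*

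*Proof.* By Lemma 2, $h_\varepsilon\in C^1(M)$. Take a sequence $\varepsilon\to0$, $\xi\to\xi_0$, and write $u=u_\xi$, $v=v_\xi$, $\beta=\beta_\xi(u)$. Then $\beta\to\beta_0(V)=0$, and Lemma 3 gives $h_\varepsilon(\xi)\to J_{\xi_0}(V)=C_0\Gamma(\xi_0)$.

Choose smooth vector fields $X_i$ with $X_i(\xi_0)=e_i$ and $\nabla X_i(\xi_0)=0$. For instance, cut off the coordinate fields of normal coordinates at $\xi_0$. Let $R$ and $S$ be the $n\times n$ matrices with rows
$$R_i=\varepsilon\,(\partial_{e_i}\beta_\xi)(u),\qquad S_i=\varepsilon\,\beta_\xi(X_iu),$$
where $\partial_{e_i}$ differentiates in $\xi$ with the function $u$ held fixed. Both rows have the form
$$\int_{\mathbb R^n}\big\langle\varepsilon\nabla u(\exp_\xi\varepsilon z),\,Y(z)\big\rangle\,\chi(z)\,z\,dz,$$
with $Y(z)=\partial_{e_i}(\exp_\xi\varepsilon z)$ and $Y(z)=X_i(\exp_\xi\varepsilon z)$, respectively. In normal coordinates at $\xi$, both vectors $Y(z)$ tend to $e_i$ uniformly for $|z|\le r$. For the first one, this holds because $\exp_\xi0=\xi$. Since $\tilde u\to V$ in $C^1_{\rm loc}$, both rows tend to $\beta_0(\partial_iV)$. By (6),
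$$R\to-\kappa I,\qquad S\to-\kappa I. \tag{12}$$

When we differentiate $h_\varepsilon$, the terms containing the derivative of $(u_\xi,v_\xi)$ cancel by (9). Hence
$$\nabla h_\varepsilon(\xi)=\varepsilon^{-1}R\beta. \tag{13}$$
On the other hand, (9) gives
$$(\varepsilon^{-1}S\beta)_i=-E'(u,v)[X_iu,X_iv].$$
Pass to the limit in (10) using Lemma 3. The terms containing $v$ tend to zero, by (8) and $\|v\|\to0$. The terms containing $\nabla X_i$ or $\operatorname{div}X_i$ tend to zero, because $\nabla X_i(\xi_0)=0$. The remaining terms tend to the right side of (11). So $\varepsilon^{-1}S\beta\to C_0\nabla\Gamma(\xi_0)$, and by (12) and (13),
$$\nabla h_\varepsilon(\xi)=RS^{-1}\big(\varepsilon^{-1}S\beta\big)\to C_0\nabla\Gamma(\xi_0).$$
This proves the convergence in $C^1(M)$.

Finally, $R$ is eventually invertible along every such sequence. So (13) rules out a sequence of critical points with $\beta\ne0$. ∎

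*Proof of the Theorem.* Let $\xi_\varepsilon$ be a critical point of $h_\varepsilon$ nearest to $K$. Since $h_\varepsilon/C_0\to\Gamma$ in $C^1$ and $K$ is $C^1$-stable, $\operatorname{dist}(\xi_\varepsilon,K)\to0$. By Lemma 4, the pair $(u,v)=(u_{\xi_\varepsilon},v_{\xi_\varepsilon})$ has $Pu=0$, so it solves (3). Lemma 2 gives (2).

For small $\varepsilon$ we have $d+b\,m(v)>0$, $1-qv>0$ and $f(u)\not\equiv0$. Applying (E) to $(A+b\,m(v))u=bf(u)$ gives $u>0$. Applying it to $Bv=qb(1-qv)u^2$ gives $v>0$. Hence $(u,v)$ solves (1). The right sides of (3) are bounded, so $u,v\in W^{2,s}$ for every finite $s$. ∎

**Supercritical problems.** The applications in [1, Theorems 1.4 and 1.5] follow by the substitutions used there, now over a base $M$ of any dimension. Let $\alpha\in C^1(M)$ with $\alpha>\omega^2$, and put $\sigma=\frac p{p-2}-\frac n2$.

* On a warped product $M\times_{\varphi^2}N$ with $\dim N=k$, the Laplacian acts on functions on $M$ as $\varphi^{-k}\operatorname{div}(\varphi^k\nabla\,\cdot)$. Take $b=c=\varphi^k$ and $a=\alpha b$. Then $\Gamma=\varphi^k(\alpha-\omega^2)^\sigma$.
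* For a submersive harmonic morphism $\pi$ onto $M$ with dilation $\lambda\circ\pi$, one has $\Delta(u\circ\pi)=(\lambda^2\Delta u)\circ\pi$. Take $c=1$, $b=\lambda^{-2}$ and $a=\alpha b$. Then $\Gamma=\lambda^{n-2}(\alpha-\omega^2)^\sigma$.

In both cases our solutions lift to solutions of (1) on the total space, with coefficients $(a,b,c)=(\alpha,1,1)$, that concentrate along fibres. The exponent $p$ need only be subcritical for $M$.

## 5. The form of the statement

We first show that $\Gamma$ is the right function, even for a very weak notion of concentration.

**Proposition 5.** *Let $(u,v)\in(W^{2,s})^2$ solve (1) along a sequence $\varepsilon\to0$, with $u\to0$ locally uniformly on $M\setminus\{\xi_0\}$. Then $\nabla\Gamma(\xi_0)=0$.*

*Proof.* Since $(B+q^2bu^2)(1/q-v)=b/q$, fact (E) gives $0<v<1/q$.

Next, $\|u\|$ is bounded. Otherwise, rescale $u/\|u\|$ about a maximum point, at length scale $\varepsilon\|u\|^{1-p/2}$. Interior estimates give a bounded positive limit solving $-\Delta w=k\,w^{p-1}$ on $\mathbb R^n$, with $k>0$ constant. For $n\ge3$ and subcritical $p$ there is no such solution [16]. For $n=2$ there is none because bounded superharmonic functions on the plane are constant. Now (4) and dominated convergence give $\|v\|\le C\|u^2\|_{L^s}\to0$.

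Let $Q=\int bu^p$, and let $\zeta\ge0$ be smooth and vanish near $\xi_0$. Test the first equation of (3) with $u$ and with $\zeta u$, and the second with $v$. This gives
$$\int\big(\varepsilon^2c|\nabla u|^2+du^2\big)=(1+o(1))Q,$$
$$\int\zeta\big(\varepsilon^2c|\nabla u|^2+du^2+bu^p\big)=o(Q),\qquad \int\big(|\nabla v|^2+v^2\big)=o(Q).$$
So, along a subsequence, $\varepsilon^2c|\nabla u|^2/Q$, $du^2/Q$ and $bu^p/Q$ converge to point masses at $\xi_0$ of sizes $t$, $1-t$ and $1$, for some $t\in[0,1]$.

The left side of (10) vanishes. Multiply (10) by $\varepsilon^n/Q$ and pass to the limit. A field with $X(\xi_0)=0$ and $\nabla X(\xi_0)=I$ gives $t=n(\frac12-\frac1p)$. A field with $\nabla X(\xi_0)=0$ then gives, at $\xi_0$,
$$0=\frac t2X\log c+\frac{1-t}2X\log d-\frac1pX\log b=\frac{p-2}{2p}\,X\log\Gamma .$$
Since $X(\xi_0)$ is arbitrary, $\nabla\Gamma(\xi_0)=0$. ∎

Both examples below are on the flat torus $M=\mathbb R^2/(2\pi\mathbb Z)^2$. There $H^1$ embeds in every $L^k$ with $k<\infty$, so every $H^1$ solution of (1) lies in $W^{2,s}$.

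**Example A: $d$ cannot be replaced by $a$.** Take $p=4$, $\omega=1$, $b=1$ and
$$c=2+\sin x_1,\qquad a=\frac{6-\cos x_1-\cos x_2}{c}\ge\frac43 .$$
The function printed in [1] is $ca=6-\cos x_1-\cos x_2$. It has a strict minimum at $0$, so $\{0\}$ is a $C^1$-stable critical set for it. But $\Gamma=ca-c$ has $\partial_1\Gamma(0)=-1$. By Proposition 5, no sequence of solutions concentrates at $0$.

**Example B: the centres need not converge.** Take $\omega=0$ and $b=c=1$. Let $\theta(t)=\log\log(1/|t|)$, and let $a$ be a positive $C^1$ function such that
$$a=1+x_2^2\big(2+\cos(x_1-\theta(x_2))\big)$$
near the circle $K=\{x_2=0\}$, with $a=1$ on $K$. Then $K$ is a strict local minimum set of $\Gamma=a^{2/(p-2)}$, so it is $C^1$-stable.

Suppose that solutions satisfying (2) exist for all small $\varepsilon$, with $\xi_\varepsilon=(y_\varepsilon,t_\varepsilon)\to(y_0,0)$. Identity (10) with $X=\partial_j$ gives
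$$\int(\partial_ja)u_\varepsilon^2=0,\qquad j=1,2 .$$
We pass to the limit in these integrals by Lemma 3. The tails are controlled by (8), because $|\partial_2a|\le C|x_2|$ and $|\partial_1a|\le Cx_2^2$.

Near $K$ we have $\partial_2a/x_2\ge1$. If $|t_\varepsilon|/\varepsilon\to\infty$ along a sequence, then $t_\varepsilon^{-1}\varepsilon^{-2}\int(\partial_2a)u_\varepsilon^2$ would have a positive lower limit. Hence $t_\varepsilon/\varepsilon$ is bounded.

Take any sequence along which $t_\varepsilon/\varepsilon$ converges, say to $\tau$. Since $\theta(\varepsilon t)-\theta(\varepsilon)\to0$ locally uniformly for $t\neq0$,
$$0=\varepsilon^{-4}\int(\partial_1a)u_\varepsilon^2=-\sin\big(y_0-\theta(\varepsilon)\big)\int_{\mathbb R^2}(z_2+\tau)^2V^2+o(1).$$
Therefore $\sin(y_0-\theta(\varepsilon))\to0$ as $\varepsilon\to0$. This is impossible, because $\theta(\varepsilon)$ is continuous and tends to infinity.
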